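\documentclass{article}
\usepackage{amsmath,latexsym,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\it Proof:\/}}{\hfill$\Box$\vskip 0.1in}

\title{Reading optimal prefetching schedules off the Hungarian method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A schedule can often be built by fixing its time slots first and filling
them greedily afterwards. In this way D\"urr and Hurand \cite{DH} solved the
single disk prefetching problem, for $n$ requests and fetch duration $F$, in
time $O(n^3)$ when $F=O(n)$ and $O(n^3\log n)$ in general. We give a simpler
proof of their result. The greedy phase is justified by a single count, and
the optimal slots are given directly by the vertex potentials of one
bipartite matching problem. Neither total unimodularity nor network flows
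are needed, and the running time is $O(n^3)$ for every $F$.
\end{abstract}

\section{Introduction}

This note is about the \textsc{Offline Prefetching} problem. A known
sequence of $n$ page requests has to be served from a cache of size $k$. A
disk replaces cached pages one after the other and spends $F$ time units on
each replacement. Meanwhile the processor goes on serving requests until it
meets a missing page, and then it stalls. We want the total stall time to be
minimum.

D\"urr and Hurand \cite{DH} describe a solution by its \emph{skeleton},
which records only how many pages have left and how many have entered the
cache at each time. Their main result has two parts: the greedy rule turns a
skeleton into a valid solution, and a cheapest skeleton can be found in time
$O(n^3)$ if $F=O(n)$ and $O(n^3\log n)$ otherwise. We keep their skeletons
and simplify the proof of both parts.

For the first part, they carry a family of invariants through an induction
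on time, splitting the time steps and treating several cases. Instead, we
look back from an unserved request to the last eviction of a page that was
still needed, and count pages once. For the second part, they obtain
integrality from total unimodularity, dualize to a min cost flow problem,
solve it by one of two methods depending on $F$, and return to the primal
through shortest paths in the residual graph. One of their two methods
computes a bipartite matching along the way. Our observation is that such a
matching does the whole job. With suitable weights, the vertex potentials
delivered by the Hungarian method \emph{are} an optimal skeleton, and this is
checked by three one-line inequalities.

This gives time $O(n^3)$ for all $F$, and a min-max formula for the stall
time. The whole proof is in Section~\ref{sec:prefetch}, and the Hungarian
method is the only outside result it uses. Section~\ref{sec:sched} is an
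independent warm-up on the two scheduling problems also treated in
\cite{DH}, where the look-back argument is classical.

\section{Scheduling jobs with deadlines}\label{sec:sched}

There are $m$ machines and $n$ jobs, and job $j$ must run without
interruption within $[r_j,D_j]$. In the \textsc{Equal Length} problem each
job occupies one machine for $p$ time units, and the total completion time
is to be minimized. In the \textsc{Tall/Small} problem \cite{BS} time is
integral, $p=1$, a small job occupies one machine and a tall job all of
them, and any feasible schedule will do. The formulations below are
essentially those of \cite{DH}, and this section claims no novelty. For the
first problem a faster algorithm is given in \cite{LQ}.

Job $j$ must start in $[r_j,b_j]$, where $b_j=D_j-p$, and we may assume
$r_j\le b_j$. A \emph{window} is a nonempty interval $[r_i,b_j]$. Fix a
finite multiset of times, called \emph{slots}. For an interval $J$, let
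$y(J)$ be the number of slots in $J$, and $c(J)$ the number of jobs with
$[r_j,b_j]\subseteq J$.

\begin{lemma}[classical, cf.\ \cite{Glover,Horn}]\label{lem:edd}
The jobs can be given distinct slots, job $j$ within $[r_j,b_j]$, if and
only if $y(J)\ge c(J)$ for every window $J$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, scan the slots from left to right, and give
each to an unassigned job of earliest deadline among those that can use it.
Suppose that job $j$ gets no slot. Among the slots up to $b_j$, let $\sigma$
be the last that stayed empty or went to a job with later deadline than $j$
($\sigma=-\infty$ if there is none). Job $j$ and the jobs of the subsequent
slots up to $b_j$ are all released after $\sigma$, since otherwise $\sigma$
would have been used differently. If $r_i$ is the first of their release
times, then $c([r_i,b_j])>y([r_i,b_j])$.
\end{proof}

Suppose that all slots lie in a set $\mathcal T$ of $N$ times, and let $y_h$
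count the slots at the first $h$ of them, so that $y_0=0$. Every $y(J)$ is a
difference of two of these variables. Recall that an inequality
$y_v-y_u\le\ell$ with $\ell$ integer can be read as an arc from $u$ to $v$
of length $\ell$. Given $A$ such arcs, with every vertex reachable from $0$,
the Bellman--Ford algorithm either detects that the system is infeasible or
returns the distances from $0$, in time $O(NA)$ \cite[Section~24.4]{CLRS}.
These distances are integers and form the coordinatewise largest solution.

\begin{corollary}[\cite{DH}]
\textsc{Equal Length} can be solved in time $O(n^4)$, and
\textsc{Tall/Small} in time $O(n^3)$.
\end{corollary}
\begin{proof}
For the first problem, shifting jobs to the left brings all starting times
into $\mathcal T=\{r_i+ap: 1\le i\le n,\ 0\le a<n\}$. For all
$\tau\in\mathcal T$ and all windows $J$ we require
\[
 0\le y(\{\tau\})\le m,\qquad y([\tau,\tau+p))\le m,\qquad
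 y_N=n,\qquad y(J)\ge c(J).
\]
These conditions are necessary. They are sufficient by Lemma~\ref{lem:edd},
the slots being dealt to the machines cyclically. The largest solution has
the earliest $i$-th slot for every $i$, so it is optimal. Here
$N,A=O(n^2)$.

For the second problem, let $\mathcal T$ be the $n$ starting times obtained
by running all jobs on a single machine as early as possible, ignoring
deadlines. A feasible schedule with least sum of starting times stays within
$\mathcal T$. Indeed, let it use time $t$, and let $s,\dots,t$ be the
longest run of used times ending at $t$. The jobs of this run are released
in $[s,t]$, as otherwise one of them could move to $s-1$. There are more
than $t-s$ of them, so the single machine is busy at time $t$. Now let $y$
count the times reserved for tall jobs, each other time in $\mathcal T$
offering $m$ slots to small jobs. By Lemma~\ref{lem:edd} for each kind of
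job, a schedule exists if and only if
\[
 0\le y(\{\tau\})\le 1,\qquad
 c_{\rm tall}(J)\le y(J)\le |J\cap\mathcal T|-\lceil c_{\rm small}(J)/m\rceil
\]
has an integer solution. Here $N=n$ and $A=O(n^2)$. In both problems,
writing down the system and filling the slots takes time $O(n^3)$.
\end{proof}

\section{Prefetching}\label{sec:prefetch}

\paragraph{The \textsc{Offline Prefetching} problem}
We are given requests $x_1,\dots,x_n$ with $n\ge2$, an integer $F\ge1$, and
an initial cache $C_1$ of $k\le n$ pages containing $x_1$. Time is counted
in requests. A \emph{fetch sequence} consists of integer times
\begin{equation}\label{eq:times}
 2\le s_1\le e_1\le s_2\le e_2\le\dots\le s_q\le e_q\le n,
 \qquad e_j\le s_j+F,
\end{equation}
and of $2q$ \emph{moves} performed in this order: a cached page leaves at
time $s_j$, and a page not in the cache enters at time $e_j$. We write $C_t$
for the cache after all moves at times up to $t$. The sequence is
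\emph{valid} if $x_t\in C_t$ for all $t$. We look for a valid sequence of
least \emph{stall time} $\sum_j\bigl(F-(e_j-s_j)\bigr)$.

This is the model of \cite{DH}, without their assumption that $C_1$ holds
the first $k$ distinct requested pages. If moves should be allowed before
the first request, or if that request is not cached, it suffices to prepend
a dummy request to a cached page.

\subsection{Previous work}

The \emph{greedy rule} always evicts a cached page whose next request is
latest, and always brings in an uncached page whose next request is
earliest. For a move at time $u$, the next request of a page is its first
occurrence in $x_u,\dots,x_n$, or $\infty$ if there is none. The rule is due
to Cao, Felten, Karlin and Li \cite{CFKL} and extends Belady's paging rule
\cite{Belady}. It leaves open when the moves should take place. Albers, Garg
and Leonardi \cite{AGL} settled this in polynomial time with a linear
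program, and Albers and Witt \cite{AW} with multicommodity flows.

The closest work is \cite{DH}. The counters and inequalities below come from
there, and so does the device of replicating the two end vertices in a
matching problem. Mari, Mukherjee, Ren and Sankowski
\cite[Theorem~2.3]{MMRS} adapt the interval inequality of \cite{DH} to a
different model, with a quota of free transfers between requests, and show
that the resulting lower bounds determine the optimum there. Our look-back
argument is the folklore one of Lemma~\ref{lem:edd}, applied to pages.

\subsection{From skeletons to fetch sequences}

For $1\le s\le t\le n$ let $P(s,t)=\{x_s,\dots,x_t\}$, to which we add the
pages of $C_1$ when $s=1$. Put
\[
 w(s,t)=\begin{cases}
   \max\{|P(s,t)|-k,\ 0\}  &\text{if } t\ge\min\{s+F,n\},\\
   \max\{|P(s,t)|-k,\ -1\} &\text{otherwise.}
 \end{cases}
\]
A \emph{skeleton} is a pair of nondecreasing integer sequences
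$O_1,\dots,O_n$ and $I_1,\dots,I_n$ with $O_1=I_1=0$ such that
\begin{align}
 \forall t:&\quad I_t\le O_t,\label{eq:cap}\\
 \forall s\le t:&\quad I_t-O_s\ge w(s,t).\label{eq:win}
\end{align}
Its \emph{cost} is
\begin{equation}\label{eq:cost}
 (I_2+\dots+I_{n-1}+F I_n)-(F O_1+O_2+\dots+O_{n-1}).
\end{equation}
For the initial cache assumed in \cite{DH}, the skeletons are exactly the
integer solutions with $O_1=I_1=0$ of the linear program of that paper, and
(\ref{eq:cost}) is their objective value.

The \emph{counters} of a fetch sequence are $O_t=|\{j:s_j\le t\}|$ and
$I_t=|\{j:e_j\le t\}|$. They satisfy $O_n=I_n=q$ and
$\sum_j(e_j-s_j)=\sum_t(O_t-I_t)$, so (\ref{eq:cost}) is the stall time.
Since $|C_s|=k-O_s+I_s$, they also satisfy
\begin{equation}\label{eq:count}
 |C_s|+(I_t-I_s)=k+I_t-O_s .
\end{equation}

\begin{theorem}\label{thm:greedy}
The counters of a valid fetch sequence form a skeleton. Conversely, the
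greedy rule turns every skeleton into a valid fetch sequence with these
counters, and hence with stall time equal to its cost.
\end{theorem}
\begin{proof}
Take a valid sequence. Inequality (\ref{eq:cap}) is clear. Among the fetches
started by time $s$, at most one is unfinished at time $t\ge s$, and none if
$t\ge\min\{s+F,n\}$. Moreover each page of $P(s,t)$ is in $C_s$ or enters
during $(s,t]$, so $|P(s,t)|\le k+I_t-O_s$ by (\ref{eq:count}). This gives
(\ref{eq:win}).

Conversely, take a skeleton. We have $O_n=I_n$, because $w(n,n)=0$. For
$1\le j\le O_n$ let $s_j$ and $e_j$ be the first times at which $O$ and $I$,
respectively, are at least $j$. The inequalities $I_t\le O_t\le I_t+1$ and
$O_s\le I_{\min\{s+F,n\}}$ yield (\ref{eq:times}). Choose the pages by the
greedy rule, and suppose that $x_t\notin C_t$ for some $t$.

Ignore all moves after time $t$, and call a page \emph{needed} at time $u$
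if it occurs in $x_u,\dots,x_t$. Consider the moment just after the last
eviction of a needed page, and let $s$ be its time. If there is no such
eviction, consider the initial moment and let $s=1$. At this moment the
cache is contained in $P(s,t)$, by the greedy rule in the first case and by
the definition of $P(1,t)$ in the second.

From then on no needed page leaves. So $x_t$, which is always needed and is
missing at the end, is missing throughout. By the greedy rule, every page
that enters is therefore needed. In particular it lies in $P(s,t)$, and it
has not left since our moment, because a page that is not needed never
becomes needed again. Thus the pages of $C_s$, the $I_t-I_s$ pages entering
during $(s,t]$, and $x_t$ are distinct elements of $P(s,t)$. By
(\ref{eq:count}) we get $|P(s,t)|>k+I_t-O_s$, contrary to (\ref{eq:win}).
\end{proof}

\subsection{Finding a cheapest skeleton}

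We use the Hungarian method in its textbook form
\cite{Kuhn,EK}, \cite[Chapter~17]{Schrijver}.
\begin{quote}
Let a bipartite graph have $N$ vertices on each side, integer edge weights,
and at least one perfect matching. With $O(N^3)$ arithmetic operations one
can find a perfect matching $M$ and integer vertex potentials such that, on
every edge, the potential of the right end minus that of the left end is at
least the weight, with equality on the edges of $M$.
\end{quote}
Minimizing (\ref{eq:cost}) subject to (\ref{eq:win}) alone is a problem of
just this form. We strengthen the weights so that the other conditions on a
skeleton come for free. Let
\[
 W(s,t)=\max\bigl\{w(u_0,u_1)+\dots+w(u_{r-1},u_r)\;:\;
        r\ge1,\ s=u_0\le u_1\le\dots\le u_r=t\bigr\}.
\]
Since $w(u,u)\le0$, the maximum exists and is the largest of $w(s,t)$ and
the numbers $W(s,u)+w(u,t)$ for $s<u<t$. So all values of $w$ and $W$ can be
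computed in time $O(n^3)$. We have $W\ge w$ and $W(1,1)=W(n,n)=0$, as well as
the following three properties.
\begin{itemize}
\item[(a)] $W(s,t)$ does not decrease when $[s,t]$ is enlarged. This is true
 of $w$, and we can move $u_0$ and $u_r$ outwards.
\item[(b)] $W(s,t)\ge W(s,u)+W(u,t)$ for $s\le u\le t$, by concatenation.
\item[(c)] Every skeleton satisfies $I_t-O_s\ge W(s,t)$. To see this, add up
 (\ref{eq:win}) over the pairs $(u_{i-1},u_i)$ and use (\ref{eq:cap}) at
 $u_1,\dots,u_{r-1}$.
\end{itemize}
Let $G$ be the bipartite graph whose left and right vertices are labeled,
respectively,
\[
 \underbrace{1,\dots,1}_{F\text{ copies}},2,\dots,n-1
 \qquad\text{and}\qquad
 2,\dots,n-1,\underbrace{n,\dots,n}_{F\text{ copies}} .
\]
A left vertex $s$ and a right vertex $t$ are joined by an edge of weight
$W(s,t)$ whenever $s\le t$. The edges $(t,t)$ and $F$ disjoint edges $(1,n)$
form a perfect matching.

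\begin{theorem}\label{thm:main}
The least stall time equals the largest weight of a perfect matching in $G$.
An optimal fetch sequence can be computed in time $O(n^3)$, for every $F$.
\end{theorem}
\begin{proof}
For any perfect matching, the sum of $I_t-O_s$ over its edges $(s,t)$ is the
expression (\ref{eq:cost}). By (c), no skeleton costs less than the weight
of a perfect matching.

Run the Hungarian method on $G$. Every vertex lies on a tight edge, so its
potential is determined by those of its neighbors, and copies of a vertex
get the same potential. Call the left potentials $O_1,\dots,O_{n-1}$ and the
right ones $I_2,\dots,I_n$, shifted by a common constant so that $O_1=0$.
Put $I_1=0$ and $O_n=I_n$. Then $I_t-O_s\ge W(s,t)$ for all $s\le t$, with
equality on $M$ and on the two pairs $(1,1)$ and $(n,n)$ that are not edges.
In particular (\ref{eq:win}) holds, and for every time $u$ there are
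$s\le u\le t$ with
\[
 I_u=O_s+W(s,u)\qquad\text{and}\qquad O_u=I_t-W(u,t).
\]
Now (a) and (b) give
\begin{align*}
 I_{u+1}&\ge O_s+W(s,u+1)\ge I_u &&(u<n),\\
 O_{u-1}&\le I_t-W(u-1,t)\le O_u &&(u>1),\\
 O_u-I_u&\ge W(s,t)-W(s,u)-W(u,t)\ge0.
\end{align*}
So the potentials form a skeleton. Its cost is the weight of $M$, hence it
is a cheapest skeleton and $M$ is a heaviest perfect matching. By
Theorem~\ref{thm:greedy} the greedy rule turns this skeleton into an optimal
fetch sequence.

For the running time we may assume $F\le n$. Indeed, for $F\ge n$ the
condition $e_j\le s_j+F$ is void, and the stall time is $qF-L$ with
$0\le L=\sum_j(e_j-s_j)<F$. The optimal sequences are then those with least
$q$ and, subject to this, largest $L$, so we can replace $F$ by $n$. Now $G$
has fewer than $2n$ vertices on each side, and the Hungarian method takes
time $O(n^3)$. Finally, fetching on demand costs at most $nF$, so the
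optimal sequence has $qF-n\le nF$ and thus $q\le2n$. Its $O(n)$ greedy
choices take time $O(n^2)$ each, even when made naively.
\end{proof}

For an example take the requests $a,b,c,a,b$ with $C_1=\{a,b\}$ and $F=5$.
Replacing $b$ by $c$ during $[3,3]$ and $c$ by $b$ during $[4,5]$ has stall
time $5+4=9$. Its optimality is certified by the matching with edges
$(1,2),(4,5)$ of weight $0$, edges $(1,3),(2,4),(3,5)$ of weight $1$, and
three edges $(1,5)$ of weight $2$.

\section{Conclusion}

The potentials of the matching problem form a skeleton because $W$ is
monotone and superadditive. The same shortcut may serve other problems
described by cumulative counters. We have made no further use of the
structure of $W$, and doing so would be the natural way to go below cubic
time.

\begin{thebibliography}{99}

\bibitem{AGL} S.~Albers, N.~Garg and S.~Leonardi.
Minimizing stall time in single and parallel disk systems.
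\emph{J. ACM}, 47:969--986, 2000.

\bibitem{AW} S.~Albers and C.~Witt.
Minimizing stall time in single and parallel disk systems using
multicommodity network flows. In \emph{Proc. APPROX}, 2001.

\bibitem{BS} P.~Baptiste and B.~Schieber.
A note on scheduling tall/small multiprocessor tasks with unit processing
time to minimize maximum tardiness. \emph{J. Scheduling}, 6(4):395--404, 2003.

\bibitem{Belady} L.~A. Belady.
A study of replacement algorithms for a virtual-storage computer.
\emph{IBM Systems J.}, 5:78--101, 1966.

\bibitem{CFKL} P.~Cao, E.~W. Felten, A.~R. Karlin and K.~Li.
A study of integrated prefetching and caching strategies.
In \emph{Proc. ACM SIGMETRICS}, 1995.

\bibitem{CLRS} T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest and C.~Stein.
\emph{Introduction to Algorithms}. MIT Press, third edition, 2009.

\bibitem{DH} C.~D\"urr and M.~Hurand.
Finding total unimodularity in optimization problems solved by linear
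programs. \emph{Algorithmica}, 59:256--268, 2011. arXiv:cs/0602016.

\bibitem{EK} J.~Edmonds and R.~M. Karp.
Theoretical improvements in algorithmic efficiency for network flow
problems. \emph{J. ACM}, 19:248--264, 1972.

\bibitem{Glover} F.~Glover.
Maximum matching in a convex bipartite graph.
\emph{Naval Res. Logist. Quart.}, 14:313--316, 1967.

\bibitem{Horn} W.~A. Horn.
Some simple scheduling algorithms.
\emph{Naval Res. Logist. Quart.}, 21:177--185, 1974.

\bibitem{Kuhn} H.~W. Kuhn.
The Hungarian method for the assignment problem.
\emph{Naval Res. Logist. Quart.}, 2:83--97, 1955.

\bibitem{LQ} A.~L\'opez-Ortiz and C.-G. Quimper.
A fast algorithm for multi-machine scheduling problems with jobs of equal
processing times. In \emph{Proc. STACS}, 2011.

\bibitem{MMRS} M.~Mari, A.~Mukherjee, R.~Ren and P.~Sankowski.
From paging to prefetching with predictions.
arXiv:2401.05834 (the version bearing this title).

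\bibitem{Schrijver} A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}
\end{document}
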